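# Parameter-Space Boundaries of the Bi-stable Duffing Oscillator Have Full Hausdorff Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the damped, harmonically forced bi-stable Duffing oscillator released from rest at the bottom of one well. Experiments and simulations have assigned dimensions between 1.26 and 1.29 to parts of the parameter-space boundary between intra-well and inter-well motion. We prove that, for every sufficiently small positive damping, this boundary has Hausdorff dimension exactly 2 in the amplitude-frequency plane. The same is true of the subset where intra-well, switching, reverting, and vacillating behaviors all meet. The result also holds in the damping-frequency plane for every amplitude slightly below 8/27. The proof is analytic. It rests on an explicit return map that emerges under slow forcing.

***Introduction:*** Buckled beams, energy harvesters, and the cells of multi-stable metamaterials are commonly modeled by the bi-stable Duffing oscillator. An element that is at rest when the drive is turned on obeys

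$$\ddot u+\gamma\dot u-u+u^3=G\cos\Omega\tau,\qquad (u,\dot u)(0)=(-1,0). \tag{1}$$

Its fate depends only on the amplitude $G$, the frequency $\Omega$, and the damping $\gamma$.

Homoclinic tangles and fractal basins in the phase space of this equation are classical [1,2]. Less is known about the parameter space. Moon [3] measured a dimension of 1.26 for an experimental threshold curve. Hasan, Greenwood, Parker, Kong, and Wang [4] sorted simulations of Eq. (1) into four categories. They obtained box-counting estimates such as 1.29 in the $(G,\Omega)$ plane and 1.26 in the $(\gamma,\Omega)$ plane. More recently, Wang, Zheng, and Altmann [5] related phase-space and parameter-space dimensions in tipping problems, numerically and heuristically. Jaros and Perlikowski [6] located the threshold for intra-well attractors in the massless limit. To our knowledge, the boundary for Eq. (1) has not been proved even to have dimension greater than 1.

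Here we determine its dimension exactly. We first state the theorem. Next, we derive a return map, using ideas from separatrix maps [7], adiabatic separatrix crossing [8], and Lin's method [9]. We then find an unstable manifold that meets all four categories, which is the Wada mechanism of Kennedy and Yorke [10]. Finally, we rescale near a homoclinic tangency, as in Newhouse's theory [11,12], and transfer dimension to the parameter space, as Shishikura did for the Mandelbrot set [13]. Lemmas 1–3 are proved in the *Supplemental Materials* below.

***Finite-time classification and its limitations:*** Ref. [4] follows each solution for 500 forcing cycles. The parameters for which $u$ becomes positive within a fixed number of cycles form a proper projection of a semianalytic set. In a parameter plane, their boundary is therefore a locally finite union of analytic arcs and points [14], of dimension at most 1. Fractality at all scales requires unlimited time.

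We accordingly call a parameter $(G,\Omega,\gamma)\in(0,\infty)^3$ *intra-well* if $u\le0$ for all $\tau\ge0$, and *inter-well* otherwise. An inter-well parameter is *switching* if eventually $u>0$, *reverting* if eventually $u<0$, and *vacillating* if neither holds.

Let $\mathcal I,\mathcal S,\mathcal R$ be the **interiors** of the intra-well, switching, and reverting sets, and let $\mathcal V$ be the vacillating set. For a plane $\Pi$ in the parameter space, define

$$\mathcal W(\Pi)=\overline{\mathcal I\cap\Pi}\cap\overline{\mathcal S\cap\Pi}\cap\overline{\mathcal R\cap\Pi}\cap\overline{\mathcal V\cap\Pi}.$$

This set is part of the intra-well/inter-well boundary in $\Pi$, and of the boundary between any two categories.

**Theorem.** *There are $\gamma_0,g_0>0$ with the following properties.*

1. *For every $\gamma\in(0,\gamma_0)$, the $(G,\Omega)$ plane satisfies $\dim_H\mathcal W=2$.*
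2. *For every $G\in(8/27-g_0,\,8/27)$, the $(\gamma,\Omega)$ plane satisfies $\dim_H\mathcal W=2$.*
3. *In the full parameter space, the common boundary of $\mathcal I,\mathcal S,\mathcal R,\mathcal V$ has dimension 3.*

***Return map under slow forcing:*** For a constant force $f$, let $V(u;f)=u^4/4-u^2/2-fu$. Let $u_s(f)$ be its hilltop and $S(f)$ the area of the left separatrix loop. At $f=G_*=8/27$ we have $u_s=-1/3$, and the initial point lies on the homoclinic orbit

$$Q(\sigma)=-\tfrac13-\varphi(\sigma),\qquad \varphi(\sigma)=\frac{2}{1+2\cosh\lambda\sigma},\qquad\lambda=\sqrt{2/3}.$$

For small $\varepsilon>0$, put

$$M_k=\int_0^\infty\sigma^k\varphi\,d\sigma,\quad A=2G_*M_0,\quad \kappa=\frac{\lambda M_1}{2M_0},\quad L=\log\frac{16\lambda}{3A\varepsilon^2}.$$

The bounds $(1+\cosh\lambda\sigma)^{-1}<\varphi<2e^{-\lambda\sigma}$ give $\kappa<1$. We introduce bounded parameters $(y,p,d)$ through

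$$G=G_*-\frac{3A\varepsilon^2}{2\lambda}(y-\kappa),\quad \Omega=\varepsilon\Big(1+\frac{p}{LN}\Big),\quad \gamma=\frac{A\varepsilon^3L}{\pi\lambda^2S(G_*)}\,d. \tag{2}$$

The integer $N\asymp1/\varepsilon$ is chosen in the proof of Lemma 3. From now on, a "solution" may have any initial condition.

**Lemma 1.** *For small $\varepsilon$ there is a periodic saddle $u_h=u_s(G\cos\Omega\tau)+O(\varepsilon^2)$, invariant under the symmetry $(u,\tau)\mapsto(-u,\tau+\pi/\Omega)$. If $d$ stays in a compact subset of $(0,\infty)$, there are also periodic sinks $u_-<0<u_+$. They lie within $O(\varepsilon^2)$ of the instantaneous well bottoms and are exchanged by the symmetry.*

A *turning point* will mean a local minimum of $u$. We measure its time $t$ from a maximum of the force and use the coordinates

$$x=\lambda t,\qquad H=\frac{\lambda h}{A\varepsilon^2}+\kappa,\qquad h=V(u_s(f);f)-V(u;f),\quad f=G\cos\Omega t.$$

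The initial condition in Eq. (1) is $x=0$, $H=y+O(\varepsilon^2)$.

**Lemma 2.** *Let $|x|,|x'|\le L^2$ and $x'-x\ge L-3\log L$, and put $E=e^{L+x-x'}$. There is a solution with consecutive turning points at $t=x/\lambda$ and $t'=x'/\lambda$ such that*

$$u=-\tfrac13-\varphi(\tau-t)-\varphi(\tau-t')+O(\varepsilon^2L^4)\quad\text{in }C^1[t,t'], \tag{3}$$

$$H=E-x/2+O(\sqrt\varepsilon),\qquad H'=E+x'/2+O(\sqrt\varepsilon). \tag{4}$$

*These estimates extend holomorphically to bounded complex $(y,p,d)$ and to $x,x'$ in a strip of fixed width, so they may be differentiated.*

*For real parameters there is also a curve of turning points $H=-x/2+O(\sqrt\varepsilon)$, with the error bounded in $C^1$, whose solutions converge to $u_h$.*

At an *outgoing* turning point, $x=L+\beta$, we set $Y=H-x/2$. At an *incoming* one, $x=-L-\alpha$, we set $X=H+x/2$. Here $\alpha,\beta,X,Y$ range over bounded sets.

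**Lemma 3.** *(a) Fix $C$. For small $\varepsilon$, a solution with a turning point satisfying $L/2\le x\le3L$ and $-C\le H-x/2\le3L$ stays in $u<0$ from then until $\tau=\pi/\Omega$.*

*(b) There is a set of admissible values of $\varepsilon$ that approximates every $\varepsilon'\to0$ within a factor $1+o(1)$. For admissible $\varepsilon\to0$, an outgoing point $(Y,\beta)$ leads, within $u<0$, to an incoming point at the next maximum of the force, with*

$$X=Y-\beta+a+o(1),\qquad \alpha=X-Y-c+o(1). \tag{5}$$

*Here $a=2d-p$ and $c=2d+p$. The errors tend to zero with their derivatives of every fixed order in $(Y,\beta,y,p,d)$.*

Lemmas 2 and 3 allow either sign of $d$, so they also apply backward in time.

By Eq. (5), we can use $(Y,X)$ as coordinates on the outgoing section. We identify a point of the section with the state of its solution at the next maximum of the force. Returns to the section then represent the period map $F$, whose Jacobian is $e^{-2\pi\gamma/\Omega}$. We use two kinds of return, both contained in $u<0$.

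A *swing* has one turning point $x_0=O(1)$ between the incoming and outgoing ones. Up to $o(1)$, Eq. (4) gives $X=e^{-\alpha-x_0}$ and $Y'=X+x_0=e^{x_0-\beta'}$. Together with Eq. (5), this yields the limit map

$$Y'=Y+c-\log X,\qquad X'=X+a+\log Y'. \tag{6}$$

The convergence is smooth on compact subsets of $\{X>0,\,Y'>0\}$. In the same way, the solution of Eq. (1) first meets the section at

$$(Y,X)=(y,\;y+\log y+a)+o(1). \tag{7}$$

A *skip* has no intermediate turning point, so $E=O(\varepsilon^2)$ in Eq. (4). Solving Eqs. (4) and (5) by contraction expresses $(X,Y')$ as a function of $(Y,X')\in[-10,10]^2$ and the parameters. This function tends to zero with all derivatives.

The contraction principle on bounded sequences now gives a saddle $q$ of $F$ whose orbit consists of skips. Its unstable multiplier tends to infinity in modulus. The points with only skips in their past, or in their future, form graphs

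$$\{Y=o(1)\}\subset W^u(q),\qquad \{X=o(1)\}\subset W^s(q), \tag{8}$$

again with smooth convergence. Let $W^u_+$ be the branch of $W^u(q)$ that runs along the first graph toward positive $X$.

**Lemma 4.** *For suitable $\gamma_0,g_0$, each plane in parts 1 and 2 of the Theorem contains a parameter at which $W^u_+$ has a quadratic tangency with $W^s(q)$ and $(-1,0)\in W^s(q)$. The two splitting distances are local coordinates on the plane. As $\gamma\to0$ or $G\to G_*$, respectively, $\varepsilon\to0$ and $d$ has a positive limit.*

*Proof.* After one swing, the signed distance from the first graph in Eq. (8) to the second converges to

$$\psi(X)=X+a+\log(c-\log X).$$

Choose $a=-\tfrac12-\log2$ and $c=2-\log2$, that is,

$$p_*=\tfrac54,\qquad d_*=\tfrac38-\tfrac12\log2>0.$$

Then $\psi(\tfrac12)=\psi'(\tfrac12)=0$ and $\psi''(\tfrac12)=1$. This swing has $Y'=2$ and $x_0=3/2$.

Let $m$ be the nearby minimum value of $\psi$, and let $w=y+\log y+a$ be the distance in Eq. (7). The latter vanishes at some $y_*>1>\kappa$. At this point,

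$$\frac{\partial(m,w)}{\partial(y,p,d)}=\begin{pmatrix}0&-1/2&3\\ 1+1/y_*&-1&2\end{pmatrix}.$$

Both the $(y,p)$ minor and the $(p,d)$ minor are nonzero.

Given a small $\gamma$, choose an admissible $\varepsilon$ with $d=d_*+o(1)$. Given $G$ slightly below $G_*$, choose one with $y=y_*+o(1)$, which is possible because $y_*>\kappa$. In each case, apply the inverse function theorem to the exact splitting distances in the other two parameters. ∎

***Categories of behaviors along the unstable manifold:*** We now fix a parameter from Lemma 4.

**Lemma 5.** *The branch $W^u_+$ contains:*

- *(i) a point whose solution is negative for all real $\tau$ and converges to $u_-$;*
- *(ii) a point whose solution later enters $u>0$ and converges to $u_-$;*
- *(iii) a point whose solution converges to $u_+$;*
- *(iv) a transversal intersection with $W^s(u_h)$.*

*Proof.* For (i), we build a loop around the sink. Let $x_*=3/2+o(1)$ be the time of the central turning point of the tangency orbit.

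On the unstable graph in Eq. (8), prescribe the time $x_0$ of the turning point that follows the incoming one. Let $x_0$ range from $x_*$ to its value $L+O(1)$ on $q$. By Eqs. (4) and (5), this requires
$$X=e^{c-X-x_0}+o(1).$$
There is a unique solution $X\in[-1,1]$, and it is continuous in $x_0$. We obtain an arc of $W^u_+$ from the tangency point to $q$. On this arc the following oscillation has $E=X+x_0+o(1)\in[1,2L]$. By Lemmas 2 and 3(a), these solutions are negative for all $\tau\le\pi/\Omega$.

On the stable graph, prescribe instead the time $x_0$ of the turning point that precedes the outgoing one, from $x_*$ down to its value $-L+O(1)$ on $q$. Now $Y=e^{x_0-a-Y}+o(1)$, and the preceding oscillation has $E=Y-x_0+o(1)\in[1/3,2L]$. These solutions are negative for all $\tau\ge-\pi/\Omega$.

The states of the two families at $\tau=0$ form a closed curve $\Gamma$. By Eq. (3), it is uniformly close to $x_0\mapsto(Q,\dot Q)(-x_0/\lambda)$, so it winds once around $u_-$. Let $D$ be the component of its complement that contains $u_-$. This component is bounded. The flow is a homeomorphism, so the maximum of $u$ on an image of $\overline D$ is attained on the image of $\partial D\subset\Gamma$. Hence every solution starting in $\overline D$ is negative for $|\tau|\le\pi/\Omega$.

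Take a connected neighborhood $B\subset D$ of the sink, inside its basin, with $F(B)\subset B$. The connected sets $F^{-k}(B)$ increase with $k$, and their areas tend to infinity. The first one that is not contained in $D$ meets $\Gamma$ at some point. All later iterates of that point lie in $D$ and converge to $u_-$. The point is therefore not on $W^s(q)$, so it lies on the unstable arc. This proves (i).

The function $X(c-\log X)$ is strictly concave, so $\psi'$ has exactly one zero beyond $X=1/2$. Also $\psi\to-\infty$ as $X\to e^c$. Thus $\psi$ has a simple zero in $(1/2,e^c)$. By the last part of Lemma 2, $W^s(u_h)$ contains a curve that is $C^1$-close to $X=0$. This proves (iv).

By time reversal, $W^u(u_h)$ contains a curve that is $C^1$-close to $Y=0$, and this curve crosses $W^s(q)$ transversally. By the inclination lemma [12], $W^u(u_h)$ accumulates on $W^u(q)$, so by (i) it meets the basin of $u_-$. By symmetry it also meets the basin of $u_+$.

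Now take a short arc of $W^u_+$ through the point in (iv). All its solutions enter $u>0$, because $u_h$ does. Its iterates accumulate on $W^u(u_h)$, so it meets both basins. This proves (ii) and (iii). ∎

***Hausdorff dimension of the boundaries:*** We use the slicing inequality [15, Thm. 7.7]: if the slices of a set have dimension at least $s$ for an interval of values of one coordinate, then the set has dimension at least $s+1$.

**Proposition.** *Let $F_\omega$ be a smooth family of orientation-preserving planar diffeomorphisms, with $\omega$ near $0\in\mathbb R^2$, and let $P(\omega)$ be a smoothly varying point. Assume the following.*

- *(a) In a chart $(\xi,\eta)\in[-1,1]^2$ that is $C^4$ jointly with $\omega$, we have $F=(r\xi,R\eta)$, where $|R|>1$ and $0<rR<1$.*
- *(b) At $\omega=0$, an iterate $(\mathcal A,\mathcal B)$ of $F$ maps $(0,\eta_*)$ to $(\xi_*,0)$, where $\xi_*,\eta_*\in(0,1)$. At that point $\mathcal B_\eta=0$, $\mathcal B_{\eta\eta}>0$, and $\mathcal B_\xi>0$.*
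- *(c) An iterate of $P$ lies in the chart at height $w(\omega)$, with $w(0)=0$. If $m$ is the local minimum of $\mathcal B(0,\cdot)$, then $(m,w)$ are coordinates near $\omega=0$.*
- *(d) Finitely many target arcs, varying $C^1$-continuously with $\omega$, cross $\{\xi=0,\ 0<\eta<1\}$ transversally.*

*Then every neighborhood of $0$ contains a set of dimension 2 whose points are, for each target, limits of parameters at which the orbit of $P$ hits that target. Between the iterate in (c) and the hit, these orbits use only steps within the chart and transitions close to the one in (b).*

*Proof.* **Rescaling.** For large even $n$, consider the return map $(\xi,\eta)\mapsto(r^n\mathcal A,R^n\mathcal B)$. Define $(\xi_n,\eta_n)$ near $(0,\eta_*)$ by $\xi_n=r^n\mathcal A$ and $\mathcal B_\eta=0$, and let $b=\mathcal B_{\eta\eta}/2$ there. Put

$$z=bR^n(\eta-\eta_n),\quad v=bR^{2n}(\xi-\xi_n),\quad \Lambda=bR^n\big(\eta_n-R^n\mathcal B(\xi_n,\eta_n)\big).$$

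Fix a small $\zeta>0$, and let $Z=bR^n\zeta$ and $\theta=(rR)^n\to0$. The return map sends $(z,v)=(0,0)$ to $(-\Lambda,0)$. For $|z|\le Z$ and $|\xi|\le r^n$ it satisfies

$$\partial_zz'=2z\big(1+O(R^{-n}z)\big)+O(\theta),\quad \partial_vz'\asymp1,\quad -\partial_zv'\asymp\theta,\quad \partial_vv'=O(r^n). \tag{9}$$

The two middle quantities are positive, since $\mathcal B_\xi>0$ and preservation of orientation forces $\mathcal A_\eta<0$. Also $r^nv=O(\theta^2)$.

Call a graph $v(z)$ *flat* if $|dv/dz|\le\sqrt\theta$. Call it *good* if it is flat, lies over $[-1,1]$, and has $|v|\le\sqrt\theta$. As $n\to\infty$, any fixed number of returns acts on good graphs like the iterates of $z\mapsto z^2-\Lambda$, in the $C^1$ sense.

**Branching.** Fix $k\ge5$. For $\Lambda=2$, the substitution $z=2\cos\vartheta$ turns the quadratic map into angle doubling. Hence $(-1,1)$ contains $2^{k-2}$ disjoint closed intervals that the $k$th iterate maps onto $[-3/2,3/2]$. On these intervals the modulus of the derivative is $2^k|\sin2^k\vartheta/\sin\vartheta|$, which lies strictly between $2^{k-1}$ and $2^{k+1}$.

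Choose $\delta>0$ small, let $\Lambda\in(2+\delta,2+2\delta)$, and take $n$ large. Every good graph then has $2^{k-2}$ uniformly separated subarcs that $k$ returns map onto good graphs, with the same expansion bounds.

On the line $w=0$ we have $\mathcal B(\xi_n,\eta_n)=m+O(r^n)$. By continuity, $\Lambda$ lies in the chosen range for an open interval of values of $m$, as close to $0$ as we wish. Fix such an $m$, and for now let $w=0$.

**Entering.** The unstable axis $\xi=0$ is a flat graph with $v<0$. By Eq. (9), the image of a flat graph over $[1/2,Z]$ with $v<0$ contains a flat graph over $[-1,Z]$ with $v<0$. Indeed, $z'$ increases along the graph, $z'(1/2)<-1$, $z'(Z)>Z$, and $v'\asymp-\theta z$.

Iterate this construction, and let $K_i=|v(0)|$ on the $i$th graph. The point mapped to $z'=0$ has $z\le C(1+\sqrt{K_i})$. Therefore
$$K_{i+1}\le C\theta\big(1+\sqrt{K_i}\big).$$
After finitely many returns, $K_i=O(\theta)$. So an arc of the unstable axis is mapped onto a good graph.

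**Leaving.** Let $z_+$ be the positive fixed point of $z^2-\Lambda$. Since $\Lambda>2$, small positive $z$ are mapped below $-z_+$ and then above $z_+$. Thus a bounded number of returns maps a subarc of any good graph onto a flat graph over $[1,3]$ with $v=O(\theta)$. From then on, by Eq. (9), each return at least doubles the right endpoint, until the graph covers $[1,Z]$.

The image of this last graph under $(\mathcal A,\mathcal B)$ joins height $O(R^{-n})$ to a height above $b\zeta^2/2$. Each target has a preimage in the chart, independent of $n$, that is a graph over $|\xi|\le1$ at heights strictly between $0$ and $b\zeta^2/2$. The image crosses all these graphs. Hence every good graph contains points that hit each target.

**Transfer to parameters.** Keep $n$ and $m$ fixed. For a large even $n'$, put $w=R(m,0)^{-n'}t$. After $n'$ steps in the chart, the point in (c) converges to $(0,t)$ in $C^1$ as $n'\to\infty$. At the same time, the dependence of the maps on $t$ tends to zero in $C^1$. By the entering step, an iterate of $P$ traces a good graph as $t$ ranges over some interval.

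Apply the branching step repeatedly. Along all the resulting graphs, $|dz/dt|$ is bounded below. The dependence of the maps on $t$ therefore changes the slope and expansion estimates by $o(1)$, uniformly over all levels. We obtain nested intervals of $t$ that shrink to points. Each has $2^{k-2}$ children, and the gaps at level $i$ are at least a constant times $2^{-(k+1)i}$. Giving equal mass to the children shows that the limit set has dimension at least $(k-2)/(k+1)$.

For fixed $n$, the leaving step takes a bounded number of returns, so it also survives this perturbation. By the intermediate value theorem, every interval at every level contains parameters that hit each target.

This holds for an interval of values of $m$. Slicing gives dimension at least $1+(k-2)/(k+1)$. Taking the union over $k$ completes the proof. ∎

*Proof of the Theorem.* We check the hypotheses at the parameter from Lemma 4, with $P=(-1,0)$.

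Sternberg's theorem with parameters [12,16] gives (a) provided that $r^iR^j\ne1$ for all integers $i,j\ge0$ with $0<i+j\le N_0$. Here $N_0$ depends only on bounds for the ratio of $|\log|r||$ to $\log|R|$. In our case $rR=e^{-2\pi\gamma/\Omega}$ is less than 1 and tends to 1, while $|R|\to\infty$. The ratio thus tends to 1, and there are no such resonances for small $\varepsilon$.

Orient $\xi$ like $Y$ and $\eta$ like $X$. Take as the transition the swing of Lemma 4, preceded and followed by an even number of skips. Even numbers of skips preserve the sides of both graphs in Eq. (8). The signs in (b) then follow from $X=1/2$, $Y'=2$, $\psi''=1$, and $\partial X'/\partial Y=1/2$. Lemma 4 gives (c).

For (d), pull the four points of Lemma 5 back into the chart by even iterates. Take short transversal arcs through the first three, and an arc of $W^s(u_h)$ through the fourth. For a small chart and small $\zeta$, the solution of Eq. (1) stays in $u<0$ until it hits a target. Hitting the four targets therefore gives intra-well, reverting, switching, and vacillating behavior, respectively. In the first three cases the solution converges to a sink and the defining inequalities are strict, so the parameter is an interior point of its category.

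The Proposition now gives parts 1 and 2. Part 3 follows from part 1 by slicing in $\gamma$. ∎

***Conclusion:*** For every sufficiently small positive damping, the boundary between intra-well and inter-well motion has the largest possible Hausdorff dimension. On a set of that dimension, arbitrarily small changes of the drive can produce any of the four behaviors. The set we construct lies where $\Omega^3\log(1/\Omega)\asymp\gamma$ and $8/27-G\asymp\Omega^2$. The proof gives no numerical values for $\gamma_0$ and $g_0$, and it does not determine the local dimension in the window $0.8\le\Omega\le1.8$ simulated in Ref. [4].

## Supplemental Materials

***Proof of Lemma 1:*** Write $u=u_s(G\cos\Omega\tau)+\xi$. The residual is $O(\varepsilon^2)$, and the linear part is $\ddot\xi+\gamma\dot\xi-(1-3u_s^2)\xi$, where $1-3u_s^2>1/2$. By the maximum principle, its inverse on bounded functions has norm at most 2. Contraction gives $u_h$. Local uniqueness gives its periodicity and symmetry, and $1-3u_h^2>0$ makes it a saddle.

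For the sink, let $b_0(s)$ be the left well bottom for the force $G\cos s$. Define $b_{k+1}$ near $b_0$ by

$$b_{k+1}^3-b_{k+1}=G\cos s-\Omega^2b_k''-\gamma\Omega b_k'.$$

Then $b_4(\Omega\tau)$ has residual $O(\varepsilon^{10})$. In its variational equation, put $\varpi^2=3b_4^2-1-\gamma^2/4$ and $\xi=e^{-\gamma\tau/2}\varpi^{-1/2}\eta$, and use $\int\varpi\,d\tau$ as time. This gives $\eta''+(1+\Omega^2k(\Omega\tau))\eta=0$, with $k$ bounded in $C^1$.

The energy of this equation has logarithmic derivative $O(\varepsilon^3)=o(\gamma)$. So the propagator for $\xi$ is bounded by $Ce^{-\gamma(\tau-\tau')/4}$, and the inverse on periodic functions is $O(\varepsilon^{-3})$. Contraction in a ball of radius $\varepsilon^6$ gives $u_-$, which is a sink because $\varepsilon^6=o(\gamma)$. Symmetry gives $u_+$. ∎

***Proof of Lemma 2:*** Put $\chi=\varepsilon^2L^4$, $D=t'-t$, and $g(\tau)=G\cos\Omega\tau-G_*$. Then $g$, $\gamma$, and $e^{-\lambda D}$ are $O(\chi)$. Hence the main term $\tilde u$ of Eq. (3) satisfies the equation and the conditions $\dot u(t)=\dot u(t')=0$ up to $O(\chi)$.

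For real $t,t'$, the Neumann problem for $\ddot\xi+(3\tilde u^2-1)\xi$ has a uniformly bounded inverse in the supremum norm. Suppose not, and translate a normalized sequence of counterexamples to points where they are largest. One possible limit is a nonzero bounded solution of $\ddot\xi=\lambda^2\xi$ on the line, which does not exist. The other is a nonzero bounded solution of $\ddot\xi+(3Q^2-1)\xi=0$ on a half-line with $\dot\xi(0)=0$. This is also impossible, because the bounded solutions are multiples of $\dot Q$, and $\ddot Q(0)\ne0$.

For complex $t,t'$ in a narrow fixed strip, parametrize the segment $[t,t']$ linearly. The operator is then a small perturbation of the real one. Contraction gives Eq. (3), holomorphically in all the data.

Let $\mathcal E=\dot u^2/2+V(u;G_*)-V(-\tfrac13;G_*)$, so that $\dot{\mathcal E}=g\dot u-\gamma\dot u^2$. At the midpoint, $u+\tfrac13=-4e^{-\lambda D/2}+O(\chi)$ and $\dot u=O(\chi)$. There, $\mathcal E=-\tfrac{16}3e^{-\lambda D}+O(\chi^{3/2})$. Integrate back to $t$, using Eq. (3) and

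$$g(t+\sigma)=g(t)-G_*\varepsilon^2(t\sigma+\sigma^2/2)+O(\chi^{3/2}).$$

The result is

$$\mathcal E(t)=-\tfrac{16}3e^{-\lambda D}-\tfrac23g(t)+G_*\varepsilon^2(M_0t+M_1)+O(\chi^{3/2}).$$

Since $h=-\mathcal E(t)-\tfrac23g(t)+O(\chi^2)$, this is the first formula in Eq. (4). Time reversal gives the second.

For the last assertion, use $\tilde u=u_h(\tau)-\varphi(\tau-t)$ on $[t,\infty)$. By local existence, $u_h$ extends to a fixed strip, where $u_h+\tfrac13=O(\varepsilon^2(1+|\tau|^2))$. The residual is again $O(\chi)$. Since $1-3u_h^2>1/2$ on the real line, the same compactness argument bounds the inverse on long intervals and on the half-line. The resulting solution eventually stays close to $u_h$, so it converges to $u_h$. Finally, $\mathcal E(t+L/\lambda)=O(\chi^2)$, and the same integration gives Eq. (4) with $E=0$. ∎

***Proof of Lemma 3:***

**Step 1: frozen orbits.** Consider the left-well orbit of depth $h$ under a constant force $f$, without damping. Let $J(h,f)$ be its area and $T$ its period, and let $I=\oint(u_s-u)\,d\tau$. Then $\partial_hJ=-T$ and $\partial_fJ=-I$. In particular, $S'<0$ and $S'(G_*)=-2M_0$. The classical expansion of this elliptic integral at the separatrix is

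$$J=S(f)+h(P_1\log h+P_2),\qquad P_1(0,f)=(1-3u_s^2)^{-1/2}, \tag{10}$$

with $P_1,P_2$ holomorphic in $(h,f)$.

For $|f|\le G_*$, the orbit of area $S(G_*)$ lies in $u<0$. For $f\ge0$ this follows from $u_s\le0$. For $f<0$, the orbit that just reaches $u=0$ encloses the loop for $f=0$, whose area is $S(0)>S(G_*)$.

Write $s=\Omega\tau$ and $\mu=\gamma/\Omega$. At turning points, define

$$j=S(G)-e^{\mu s}J(h,G\cos s),\qquad \Theta=\int_\pi^s\frac{ds'}{T(s',j;G,\mu)}.$$

For $s_0\in(0,4]$, put $\ell=\log(12/s_0)$. For a small fixed $\delta$, consider the complex polydisc

$$|s-s_0|,\ |\mu|\le\delta s_0,\qquad |j|,\ |G-G_*|\le\delta s_0^2,\qquad |\Omega|\le\delta s_0/\ell. \tag{11}$$

By Eq. (10), on this polydisc $h=h_0(1+O(\delta))$ and $T=T_0(1+O(\delta))$, where $h_0\asymp s_0^2/\ell$ and $T_0\asymp\ell$. Cauchy estimates for $1/T$ give

$$\partial_s\Theta=1/T,\qquad \partial_j\Theta,\ \partial_G\Theta=O\big(1/(s_0\ell)\big),\qquad\partial_\mu\Theta=O(\ell). \tag{12}$$

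**Step 2: one oscillation.** We claim that the map $\Phi_\Omega$ to the next turning point is holomorphic on the polydisc (11), and that

$$|j'-j|\le C|\Omega|^3\ell^3/s_0,\qquad|\Theta'-\Theta-\Omega|\le C|\Omega|^3\ell^2/s_0^2. \tag{13}$$

We first show that the image lies in the polydisc with $C\delta$ in place of $\delta$. For $s_0$ bounded away from zero, this follows from compactness.

For small $s_0$, let $U(\sigma)$ be the frozen orbit with depth $h_0$ and force $f_0=G_*\cos s_0$, started at its turning point. Let $\lambda_0$ be the hilltop exponent, so that $e^{\lambda_0T_0}\asymp1/h_0$. Since $\int_0^{T_0}|U-u_s|\,d\sigma\le C$, Gronwall's inequality bounds the variational propagator by $Ce^{\lambda_0(\sigma-\sigma')}$. It also gives $|U-Q_{f_0}|\le Ch_0e^{\lambda_0\sigma}$, where $Q_f$ is the homoclinic solution for the force $f$.

The function $Q_f$ is holomorphic in $f$ near $G_*$ and uniformly bounded for real $\sigma$. For $f=G\cos s=f_0+O(h_0\ell)$, write

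$$u=U+Q_f-Q_{f_0}+\xi.$$

The initial data of $\xi$ are $O(\delta h_0)$. The damping and the variation of the force contribute a residual $O(\delta h_0(1+\sigma))$. The cubic term contributes $O(h_0^2\ell e^{\lambda_0\sigma})$. Because $h_0\ell^2$ is small, variation of constants and a bootstrap give

$$|\xi|+|\dot\xi|\le C\delta h_0e^{\lambda_0\sigma}\le C\delta\qquad(0\le\sigma\le T_0).$$

Thus $\dot u$ has a unique complex zero at $T_0+O(\delta)$. Along the solution, the depth $h=V(u_s;f)-V(u;f)-\dot u^2/2$, taken at the instantaneous force, obeys $\dot h=\dot f(u-u_s)+\gamma\dot u^2$. Integration gives $h'-h=O(\delta h_0)$. Also $s'-s=O(\delta s_0)$. This proves the inclusion. Consequently, the left sides of Eq. (13) are $O(s_0^2)$ and $O(s_0/\ell)$.

Now fix $\mu$ and expand $\Phi_\Omega=\mathrm{id}+\Omega Z_1+\Omega^2Z_2+\cdots$. In the variables $(s,h)$,
$$Z_1=(T,\;IG\sin s+\mu J),$$
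so $Z_1j=0$ and $Z_1\Theta=1$. Time reversal gives $\Phi_{-\Omega}\circ\Phi_\Omega=\mathrm{id}$. As for symmetric integrators [17], this forces $Z_2=\tfrac12DZ_1\cdot Z_1$, so $\Phi_\Omega$ agrees with the flow of $Z_1$ through second order. Both left sides of Eq. (13) therefore vanish to third order in $\Omega$. The Schwarz lemma proves the claim.

**Step 3: containment.** Number the given turning point as 1, and let $n_0=\lfloor\sqrt L\rfloor$. Solve Eq. (4) successively for $x'$, using Rouché's theorem. For $n\le n_0$,

$$x_{n+1}=x_n+L-\log E_n,\qquad E_n=H_1-\frac{x_1}2+\sum_{i\le n}x_i+O(n\sqrt\varepsilon). \tag{14}$$

By induction, $E_n\asymp n^2L$ and $x_n=x_1+(n-1)(L+O(\log L))$. At $n=n_0$ we have $x\sim n_0L$ and $H\sim n_0^2L/2$. Hence $s_{n_0}\asymp\varepsilon Ln_0$, and Eq. (10) gives

$$j_{n_0}=\frac{A\varepsilon^2}{\lambda^2}\Big(HL(1+o(1))-\frac{x^2}2\Big)=o(s_{n_0}^2).$$

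From here on, Step 2 applies, and $s_{n+1}-s_n\asymp\varepsilon\ell(s_n)$. Summing Eq. (13) gives

$$|j_n-j_{n_0}|\le C\varepsilon^2L^2\big(1+\log(s_n/s_{n_0})\big)=o(s_n^2).$$

So the orbit remains in the polydiscs until $s$ passes $\pi$, and $j_n=O(\varepsilon^2L^3)$ throughout. It is negative by Eq. (3) for $n\le n_0$, and afterward by its closeness to the frozen orbits of Step 1. This proves (a).

Call the solution with $G=G_*$, $\gamma=0$, $\Omega=\varepsilon$, and $Y=\beta=0$ the *reference solution*. Call $\varepsilon$ admissible if this solution has a turning point at $s=\pi$, and let $N$ be the index of that turning point.

By Eq. (13), the number of reference turning points with $s\le\pi$ is asymptotic to $\varepsilon^{-1}\int_0^\pi ds/T(s,0;G_*,0)$. This number is locally constant at every inadmissible $\varepsilon$. The required approximation property of the admissible set follows.

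**Step 4: comparison with the reference solution.** Let $(Y,\beta,y,p,d)$ be bounded and complex, with small imaginary parts. Let $\Delta$ denote the difference from the reference solution at the same index. For $n\le n_0$, Eq. (14) gives $\Delta E_n=O(n)$ and $\Delta x_{n+1}-\Delta x_n=O(1/(nL))$. Therefore

$$\Delta x_{n_0}=\beta+O(\log L/L),\qquad\Delta H_{n_0}=Y+(n_0-\tfrac12)\beta+o(1).$$

At this index, $\partial_hj=(L+O(\log L))/\lambda$ and $\partial_sj=-As+O(\varepsilon^2L)$. Thus

$$\frac{\lambda^2\Delta j}{A\varepsilon^2}=L\Delta H-x\Delta x+O(n_0\log L).$$

Together with Eq. (12), this gives

$$\Delta j_{n_0}=\frac{A\varepsilon^2L}{\lambda^2}\Big(Y-\frac\beta2+o(1)\Big),\qquad\Delta\Theta_{n_0}=\frac\varepsilon L(\beta+o(1)).$$

For $n_0\le n\le N$, assume inductively that $\Delta j=O(\varepsilon^2L)$ and $\Delta\Theta=O(\varepsilon/L)$. Then Eq. (12) gives $\Delta s=O(\varepsilon)$, so

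$$\frac{|\Delta s|+|\Delta\mu|}{s}+\frac{|\Delta j|+|\Delta G|}{s^2}+\frac{|\Delta\Omega|}{\varepsilon}=O(\varepsilon/s).$$

By Cauchy estimates, the errors in Eq. (13) for the two solutions differ by $O(\varepsilon^4\ell^3/s^2)$ and $O(\varepsilon^4\ell^2/s^3)$, respectively. The sums of these differences are bounded by

$$C\varepsilon^3\int_{s_{n_0}}^4\frac{\ell^2}{s^2}\,ds=O\Big(\frac{\varepsilon^2L}{n_0}\Big),\qquad C\varepsilon^3\int_{s_{n_0}}^4\frac{\ell}{s^3}\,ds=O\Big(\frac{\varepsilon}{Ln_0^2}\Big).$$

Also $N\Delta\Omega=\varepsilon p/L$. The induction closes, and we obtain

$$\Delta j_N=\frac{A\varepsilon^2L}{\lambda^2}\Big(Y-\frac\beta2+o(1)\Big),\qquad\Theta_N=\frac\varepsilon L(\beta+p+o(1)). \tag{15}$$

**Step 5: matching.** Reverse time about the next maximum of the force. An incoming point $(X,\alpha)$ becomes an outgoing point with the same coordinates, and $d$ becomes $-d$. The forward and backward solutions join at their $N$th turning points exactly when their values of $s$ add up to $2\pi$ and their areas $J$ agree.

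At these turning points, $J=S(G)-j-\pi\mu S(G_*)+o(\varepsilon^2L)$. By Eqs. (2) and (15), the two conditions are

$$\alpha+\beta+2p=o(1),\qquad Y-\frac\beta2+d=X-\frac\alpha2-d+o(1).$$

The errors are holomorphic on a fixed neighborhood of the real domain, so their derivatives also tend to zero. Solving for $(X,\alpha)$ gives Eq. (5). Both halves of the solution are negative by (a). ∎
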